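\documentclass{article}
\usepackage{geometry, amsthm, amsmath, amssymb, enumerate, hyperref}

\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oD}{\overline{D}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\Zar}{\textnormal{Zar}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\Pruf}{Pr\"{u}fer}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Pr\"{u}fer domains of integer-valued polynomials\\ on arbitrary subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
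\noindent Let $D$ be an integral domain with quotient field $K$ and let $S$ be a nonempty subset of $D$. We determine, with no further hypothesis on $D$ or $S$, when $\Int(S,D)=\{f\in K[X]\mid f(S)\subseteq D\}$ is a \Pruf{} domain. This happens exactly when $D$ is \Pruf{} and every approximation of $S$ by one algebraic element can be improved by finitely many others, uniformly over the maximal ideals. The same method settles the problem for subsets of integral $D$-algebras. Over a \Pruf{} domain $D$, it also describes all \Pruf{} domains between $D[X]$ and $K[X]$, and it decides which families of valuation domains of $K(X)$ containing $D$ have \Pruf{} intersection.
\end{abstract}

{\small \noindent Keywords: integer-valued polynomial, Pr\"ufer domain, valuation domain, patch topology, integer-valued rational function.

\noindent MSC Primary 13F20, 13F05, 13A18, 12J20.}

\section{Introduction}

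Throughout, $D$ is an integral domain that is not a field, $K$ is its quotient field, $\oK$ is an algebraic closure of $K$, and $\oD$ is the integral closure of $D$ in $\oK$. For a nonempty subset $S$ of $D$ we put
$$\Int(S,D)=\{f\in K[X]\mid f(S)\subseteq D\},$$
and $\Int(D)=\Int(D,D)$. If $S$ is instead a subset of a torsion-free $D$-algebra $A$, we evaluate polynomials in $A\otimes_DK$ and put $\Int_K(S,A)=\{f\in K[X]\mid f(S)\subseteq A\}$.

Deciding which of these rings are \Pruf{} is a long-standing problem. For $S=D$ it was solved by Loper \cite{Loper}, after work of Chabert \cite{Chab87} and Gilmer \cite{Gilm90}. Let $D_0$ be $\Z$ in characteristic zero, and a polynomial subring $\mathbb{F}_\ell[t]$ of $D$ in characteristic $\ell$. Loper proved that $\Int(D)$ is \Pruf{} if and only if $D$ is almost Dedekind with finite residue fields and, over each prime element of $D_0$, the ramification indices and residue degrees are bounded. Peruginelli and Werner \cite{PW} call these ADDB-domains, and they have solved the problem for $S=A$ when $A$ is a finitely generated $D$-module.

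Proper subsets have proved harder; see the survey \cite{LS} and the introduction of \cite{Per}. McQuillan \cite{McQ} treated finite sets. Cahen, Chabert and Loper \cite{CCL} showed that $\Int(S,V)$ is \Pruf{} when $S$ is a precompact subset of a valuation domain $V$, and asked about the converse. The converse holds for additive subgroups \cite{Park15} but fails in general \cite{LW}. The local problem was then solved as follows.

\begin{Thm}\label{thm: local}
Let $S$ be a nonempty subset of a valuation domain $V$ with quotient field $K$.
\begin{enumerate}[(1)]
\item (Peruginelli \cite{Per}) If $V$ has rank one, then $\Int(S,V)$ is \Pruf{} if and only if no pseudo-monotone sequence in $S$ (Cauchy sequences excluded) has a pseudo-limit in $\oK$, for any extension of $V$.
\item (Park \cite{Park21}) In general, $\Int(S,V)$ is \Pruf{} if and only if $S$ is precompact or $V$ has a prime $P$ of height one such that $\Int(S,V_P)$ is \Pruf{}.
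\end{enumerate}
\end{Thm}

This does not decide the global question. Even for $S=D$, every $\Int(S,D_P)$ can be \Pruf{} while $\Int(S,D)$ is not \cite{Gilm90}. To our knowledge, no criterion valid for all $D$ and $S$ has been given. The missing condition is the following.

\begin{Def}\label{def: refinable}
Let $D$ be \Pruf{}. A subset $S$ of $\oD$ is \textit{refinable} if, for every $a\in\oK$ and every nonzero $d\in D$, there are a finite set $T\subseteq\oK$ and an integer $N\geq1$ with this property: for each $s\in S$ and each maximal ideal $\mfm$ of $\oD$, some $b\in T$ satisfies
\begin{equation}\label{eq: refinable}
(s-b)^N\in d\,(s-a)^{N-1}\,\oD_\mfm.
\end{equation}
If $N=1$ is always possible, we say that $S$ is \textit{uniformly precompact}.
\end{Def}

In terms of the valuation $v$ of $\oD_\mfm$, condition \eqref{eq: refinable} reads
$$v(s-b)\geq\big(1-\tfrac1N\big)v(s-a)+\tfrac1N v(d).$$
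So $b$ must close a fixed fraction of the gap between the precision with which $a$ approximates $s$ and the target precision $v(d)$. For a subset of a valuation domain, uniform precompactness is ordinary precompactness. Our main theorem is the following.

\begin{Thm}\label{thm: main}\mbox{}
\begin{enumerate}[(1)]
\item Let $S$ be a nonempty subset of $D$. Then $\Int(S,D)$ is \Pruf{} if and only if $D$ is \Pruf{} and $S$ is refinable.
\item Let $D$ be integrally closed and let $S$ be a nonempty subset of $\oD$. Then $\Int_K(S,\oD)$ is \Pruf{} if and only if $D$ is \Pruf{} and $S$ is refinable.
\end{enumerate}
\end{Thm}

The criterion is easy to work with: for instance, it yields Loper's theorem by a short computation (Corollary \ref{cor: Loper}). On the other hand, no condition on the distances between points of $S$ can replace it. Section \ref{sec: example} gives two subsets of an almost Dedekind domain that are isometric at every prime, only one of which has a \Pruf{} ring of integer-valued polynomials.

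For a subset $S$ of an algebra that is integral over $D$, let $\Omega_S\subseteq\oD$ be the set of roots of the minimal polynomials over $K$ of the elements of $S$.

\begin{Thm}\label{thm: algebras}
Let $D$ be integrally closed, let $A$ be a nonzero torsion-free $D$-algebra that is integral over $D$, and let $S$ be a nonempty subset of $A$.
\begin{enumerate}[(1)]
\item $\Int_K(S,A)$ is \Pruf{} if and only if $D$ is \Pruf{}, $\Omega_S$ is refinable, and $A\cap K[x]$ is integrally closed in $K[x]$ for all $x\in S$.
\item Assume that the elements of $S$ have bounded degree over $K$. Then the integral closure of $\Int_K(S,A)$ is \Pruf{} if and only if $D$ is \Pruf{} and $\Omega_S$ is refinable.
\end{enumerate}
\end{Thm}

When $A$ is a finitely generated $D$-module, the cases of part (1) in which $S$ is finite or $S=A$ are due to Peruginelli and Werner \cite{PW}.

Our method applies to every integrally closed domain between $D[X]$ and $K[X]$. We write $\Zar(R)$ for the set of valuation overrings of a domain $R$.

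\begin{Def}\label{def: pointlike}
A valuation $w$ of $\oK(X)$ that is nonnegative on $D[X]$ is \textit{pointlike} if one of the following holds:
\begin{enumerate}[(a)]
\item for every nonzero $d\in D$ there is $b\in\oK$ with $w(X-b)\geq w(d)$;
\item some rank one coarsening of $w$ makes $\oK(X)$ an immediate extension of $\oK$.
\end{enumerate}
A member of $\Zar(D[X])$ is pointlike if its extensions to $\oK(X)$, which are all conjugate, are pointlike.
\end{Def}

\begin{Thm}\label{thm: all}
Let $D$ be \Pruf{}.
\begin{enumerate}[(1)]
\item For nonempty $Z\subseteq\Zar(D[X])$, the ring $K[X]\cap\bigcap_{W\in Z}W$ is \Pruf{} if and only if every member of the patch closure of $Z$ is pointlike.
\item The map $R\mapsto\Zar(R)$ is a bijection from the \Pruf{} domains between $D[X]$ and $K[X]$ onto the patch closed sets of pointlike members of $\Zar(D[X])$ that contain $\Zar(K[X])$ and are closed under passing to overrings.
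\item A finite intersection of \Pruf{} domains between $D[X]$ and $K[X]$ is \Pruf{}.
\end{enumerate}
\end{Thm}

For $D=\Z$, the integrally closed domains between $\Z[X]$ and $\Q[X]$ were studied by Loper and Tartarone \cite{LT}.

Finally, we remove the restriction to polynomials. A \textit{coordinate} is an element $Y$ with $\oK(Y)=\oK(X)$. Invertible $2\times2$ matrices act on coordinates by M\"obius transformations.

\begin{Thm}\label{thm: rational}
Let $D$ be \Pruf{}, let $Z$ be a nonempty set of valuation domains of $K(X)$ containing $D$, and let $\cZ$ be the set of all their extensions to valuations of $\oK(X)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\bigcap_{W\in Z}W$ is a \Pruf{} domain with quotient field $K(X)$.
\item For every maximal ideal $\mfm$ of $\oD$ and every coordinate $Y_0$, there are a coordinate $Y\in\GL_2(\oD_\mfm)\cdot Y_0$, a finite set $T\subseteq\oK$, an integer $N\geq1$ and $u\in\oD\setminus\mfm$ such that, for each $w\in\cZ$, some $b\in T$ satisfies
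\begin{equation}\label{eq: coordinate}
Nw(Y-b)\geq(N-1)w(Y)-w(u).
\end{equation}
\end{enumerate}
\end{Thm}

This covers the ring $\{\phi\in K(X)\mid\phi(S)\subseteq D\}$ of integer-valued rational functions for every nonempty $S\subseteq D$; that ring maps onto $D$, so it can be \Pruf{} only if $D$ is. For such rings, sufficient conditions are due to Cahen and Loper \cite{CL}, and Liu \cite{Liu} extended them and settled the case where $S=D$ is a valuation domain. In an arbitrary field, Olberding \cite{Olb} characterizes \Pruf{} intersections by means of morphisms to the projective line. Theorem \ref{thm: rational} gives, for $K(X)$, a test that involves only linear polynomials.

Section \ref{sec: families} sets up the valuation theory. Its Lemma \ref{lem: Gauss} is a form of the criterion in \cite[\S3]{Per}, on which we build. In Section \ref{sec: necessary} we prove that refinability is necessary, by passing to an ultrafilter limit and then to a suitable coarsening. In Section \ref{sec: sufficient} we prove that it is sufficient, by writing down one polynomial that works at all valuations at once, and we deduce Theorems \ref{thm: main} and \ref{thm: all}. Theorems \ref{thm: algebras} and \ref{thm: rational} are proved in Sections \ref{sec: algebras} and \ref{sec: rational}, and the example occupies Section \ref{sec: example}. The proofs do not use Theorem \ref{thm: local} or the classifications in \cite{Loper, PW}.

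\section{Families of valuations}\label{sec: families}

We use the following standard facts \cite{Gilm}. Overrings and prime quotients of a \Pruf{} domain are \Pruf{}, and its valuation overrings are its localizations at primes. Its integral closure in an algebraic field extension is \Pruf{} \cite[Theorem 22.3]{Gilm}. An integrally closed domain that has a \Pruf{} integral extension is \Pruf{} \cite[Theorem 22.4]{Gilm}. Note also that every nonzero element of $\oD$ divides a nonzero element of $D$.

From now on $D$ is \Pruf{}, except in the proofs of Theorems \ref{thm: main} and \ref{thm: algebras}.

\begin{Not}
A \textit{family} is a nonempty set $\cZ$ of valuations of $\oK(X)$ that are nonnegative on $D$. It is a \textit{polynomial family} if also $w(X)\geq0$ for all $w\in\cZ$. We put
$$H(\cZ)=\{\phi\in K(X)\mid w(\phi)\geq0\text{ for all }w\in\cZ\},\qquad R(\cZ)=H(\cZ)\cap K[X].$$
A polynomial family is \textit{refinable} if, for every $a\in\oK$ and every nonzero $d\in D$, there are a finite set $T\subseteq\oK$ and $N\geq1$ such that, for each $w\in\cZ$, some $b\in T$ satisfies
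\begin{equation}\label{eq: family}
N\big(w(X-b)-w(X-a)\big)\geq w(d)-w(X-a).
\end{equation}
\end{Not}

Every integrally closed domain between $D[X]$ and $K[X]$ is $R(\cZ)$ for a polynomial family $\cZ$: take the extensions of its valuation overrings.

\begin{Rem}\label{rem: monotone}
We may always enlarge $T$ so that $a\in T$. We may then enlarge $N$ as well, because $b=a$ satisfies \eqref{eq: family} when the right side is at most $0$, and otherwise the left side of a valid inequality is positive. Hence a finite union of refinable families is refinable. The same $T$ and $N$ also serve for every divisor of $d$ in $\oD$.
\end{Rem}

\begin{Rem}\label{rem: subsets}
For $s\in\oD$ and a maximal ideal $\mfm$ of $\oD$, let $w_{\mfm,s}$ be the valuation of $\oK(X)$ with valuation ring $\{\phi\mid\phi(s)\in\oD_\mfm\}$. For nonempty $S\subseteq\oD$, let $\cZ_S$ consist of all $w_{\mfm,s}$ with $s\in S$. Then $R(\cZ_S)=\Int_K(S,\oD)$. If $s\neq a$, then \eqref{eq: family} for $w_{\mfm,s}$ is the same as \eqref{eq: refinable}. If $s=a$, both hold with $b=a$. So $S$ is refinable if and only if $\cZ_S$ is.
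\end{Rem}

Let $(w_i)_{i\in I}$ be members of $\cZ$ and let $\mathcal U$ be an ultrafilter on $I$. The \textit{ultralimit} $w$ sends $\phi$ to the class of $(w_i(\phi))_i$ in the ultraproduct of the value groups. It is a valuation, and an inequality between integer combinations of values holds for $w$ exactly when it holds for $\mathcal U$-almost all $w_i$. In particular, $w$ is nonnegative on $H(\cZ)$. The patch closure of a set of valuation domains consists of their ultralimits \cite{FFL}. A \textit{coarsening} of $w$ is its composite with the quotient by a convex subgroup; this preserves non-strict inequalities.

Let $G=\mathrm{Aut}(\oK/K)$ act on $\oK(X)$ fixing $X$, and put $\cZ^G=\{w\circ\sigma\mid w\in\cZ,\ \sigma\in G\}$.

\begin{Lem}\label{lem: descent}
Let $\cZ$ be a family, let $\overline H$ be the intersection of the valuation rings of the members of $\cZ^G$, and let $\overline R=\overline H\cap\oK[X]$.
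\begin{enumerate}[(1)]
\item $H(\cZ)$ has quotient field $K(X)$ if and only if $H(\cZ)\not\subseteq K$. It is a \Pruf{} domain with quotient field $K(X)$ if and only if $\overline H$ is a \Pruf{} domain with quotient field $\oK(X)$.
\item If $\cZ$ is a polynomial family, then $R(\cZ)$ is \Pruf{} if and only if $\overline R$ is. If $\cZ$ is refinable, then $\cZ^G$ is refinable over $\oD$.
\end{enumerate}
\end{Lem}
\begin{proof}
The conjugates of an element of $\overline H$ lie in $\overline H$. So its minimal polynomial over $K(X)$ has coefficients in $\overline H\cap K(X)=H(\cZ)$. Hence $\overline H$ is the integral closure of $H(\cZ)$ in $\oK(X)$, and likewise $\overline R$ is that of $R(\cZ)$. If $H(\cZ)\not\subseteq K$, then every $\phi\in K(X)$ is algebraic over $H(\cZ)$. So $h\phi$ is integral over $H(\cZ)$ for some nonzero $h\in H(\cZ)$, and then $h\phi\in H(\cZ)$. The same applies to $\overline H$. The assertions about \Pruf{} domains now follow from the facts recalled above.

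Finally, given $a$ and $d$, use Remark \ref{rem: monotone} to choose $T$ and $N$ that serve for $\cZ$ and all the finitely many conjugates of $a$. The set of conjugates of elements of $T$ then serves for $\cZ^G$ and $a$.
\end{proof}

Let $V$ be a valuation domain of $\oK$ with valuation $v$ and residue field $k$, and let $Y$ be a coordinate. The \textit{Gauss valuation} $v_Y$ is given by $v_Y(\sum c_iY^i)=\min v(c_i)$. Its residue field is $k(y)$, where $y$ is the residue of $Y$. It is unchanged when $Y$ is moved by $\GL_2(V)$.

\begin{Lem}\label{lem: Gauss}
Assume $K=\oK$. Let $R$ be a subring of $K(X)$ that contains $D$ and is integrally closed in $K(X)$. Suppose that $R$ is not a \Pruf{} domain with quotient field $K(X)$. Then there are a prime $P$ of $D$ and a coordinate $Y=(X-a)/r$ such that, for the valuation $v$ of $D_P$, each $f\in R$ has $v_Y(f)\geq0$ and constant residue in $k(y)$.
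\end{Lem}
\begin{proof}
If $R\subseteq K$, take $P=0$ and $Y=X$. Otherwise $R$ has quotient field $K(X)$, as in the previous proof, and $R_M$ is not a valuation domain for some maximal ideal $M$. By \cite[Theorem 19.15]{Gilm}, there is a valuation overring $W$ centered on $M$ whose residue field is transcendental over $R/M$. Put $P=M\cap D$. Since $D$ is \Pruf{}, $W\cap K=D_P$, and the residue field $k$ of $D_P$ lies in $R/M$. Over an algebraically closed field, every extension of a valuation to $K(X)$ with transcendental residue extension is the Gauss valuation of a coordinate $(X-a)/r$ \cite[Proposition 2]{AP}. Thus $k\subseteq R/M\subseteq k(y)$, and $k(y)$ is transcendental over $R/M$. As $k$ is algebraically closed, $R/M=k$.
\end{proof}

\section{Necessary conditions}\label{sec: necessary}

A \textit{disc ring} is a ring $V[(X-a)/d]$, where $V$ is a valuation domain of $\oK$ containing $D$, $a\in\oK$, and $d$ is a nonzero element of $D$ that is not a unit of $V$.

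\begin{Lem}\label{lem: disc}
No \Pruf{} domain between $D[X]$ and $K[X]$ is contained in a disc ring.
\end{Lem}
\begin{proof}
A disc ring containing such a domain would be an overring of its integral closure in $\oK(X)$, and hence \Pruf{}. But a polynomial ring over a domain that is not a field is not \Pruf{}.
\end{proof}

\begin{Prop}\label{prop: necessary}
If a polynomial family $\cZ$ is not refinable, then it has an ultralimit $w$ such that $R(\{w\})$ is contained in a disc ring.
\end{Prop}
\begin{proof}
Fix $a$ and $d$ for which the definition fails. For each pair $(T,N)$ with $a\in T$, choose $w_{T,N}\in\cZ$ that violates \eqref{eq: family} for every $b\in T$. By Remark \ref{rem: monotone}, it also violates \eqref{eq: family} for every $b\in T$ and every smaller $N$. Take an ultrafilter containing all the sets $\{(T,N)\mid T\supseteq T_0,\ N\geq N_0\}$, and let $w$ be the ultralimit. With $\delta=w(d)-w(X-a)$, we get
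$$N\big(w(X-b)-w(X-a)\big)<\delta\qquad\text{for all }b\in\oK\text{ and all }N\geq1.$$
The case $b=a$ shows that $\delta>0$. Let $w'$ be the coarsening of $w$ by the convex subgroup $\{\gamma\mid N|\gamma|<\delta\text{ for all }N\}$. Then
$$w'(X-b)\leq w'(X-a)<w'(d)\qquad\text{for all }b\in\oK.$$
Let $v$ be the restriction of $w'$ to $\oK$, with valuation ring $V$, and let $Y=(X-a)/d$. The case $b=0$ gives $v(d)>w'(X)\geq0$, so $V[Y]$ is a disc ring. Since $a-b=(X-b)-(X-a)$, we have $v(a-b)\geq w'(X-b)$. Therefore
$$w'(X-b)\leq\min\{v(d),v(a-b)\}=v_Y(X-b).$$
Factoring into linear polynomials gives $w'(f)\leq v_Y(f)$ for all $f\in\oK[X]$. Hence $R(\{w\})\subseteq V[Y]$.
\end{proof}

For a single valuation, refinability can be made explicit.

\begin{Prop}\label{prop: pointlike}
A polynomial family $\{w\}$ is refinable if and only if $w$ is pointlike.
\end{Prop}
\begin{proof}
Under condition (a) of Definition \ref{def: pointlike}, we can take $N=1$. Suppose that (b) holds for the coarsening $w_1$, and let $a$ and $d$ be given. Since the extension is immediate, some $b\in\oK$ has $w_1(X-b)>w_1(X-a)$. As $w_1$ has rank one, \eqref{eq: family} holds strictly for $w_1$ when $N$ is large. It then holds for $w$.

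Conversely, suppose that $\{w\}$ is refinable and that (a) fails. Fix $d$ with $w(X-b)<w(d)$ for all $b\in\oK$; in particular $w(d)>0$. For any nonzero $d'\in D$, refinability for the pair $(0,d')$ gives $w(d')\leq Nw(X-b)<Nw(d)$ for some $b$ and $N$. So every value of $w$ on $\oK^\times$ is bounded in absolute value by a multiple of $w(d)$. The same is true of each $w(X-b)$, which lies between $\min\{0,w(b)\}$ and $w(d)$. Hence the coarsening $w_1$ of $w$ by $\{\gamma\mid N|\gamma|<w(d)\text{ for all }N\}$ has rank one.

Given $a$, refinability for $(a,d^2)$ yields $b$ and $N$ with $N(w(X-b)-w(X-a))>w(d)$. So $w_1(X-b)>w_1(X-a)$, that is, $X-a=(b-a)(1+\varepsilon)$ with $w_1(\varepsilon)>0$. The constants and the polynomials $X-a$ generate $\oK(X)^\times$, so (b) holds.
\end{proof}

\section{Sufficient conditions}\label{sec: sufficient}

\subsection{Building a separating polynomial}

To rule out the situation of Lemma \ref{lem: Gauss}, we need a function that is integral at every member of $\cZ$ and has nonconstant residue. For one valuation of rank one, this kind of separation from finitely many balls underlies Chabert's description of polynomial closure \cite{Chab10}. The next construction works for all members of $\cZ$ simultaneously, whatever their ranks and their centers on $D$.

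\begin{Prop}\label{prop: polynomial}
Assume $K=\oK$. Let $\cZ$ be a family, $P$ a prime of $D$, and $Y$ a coordinate. Suppose that there are a finite set $T\subseteq K$, an integer $N\geq1$ and $u\in D\setminus P$ such that each $w\in\cZ$ satisfies \eqref{eq: coordinate} for some $b\in T$. Then there is $f\in D_P[Y]\cap H(\cZ)$ whose reduction modulo $PD_P$ is a nonzero constant multiple of $Y$.
\end{Prop}
\begin{proof}
Let $v$ be the valuation of $D_P$. List the elements of $T\setminus D_P$ as $c_1,\ldots,c_m$, with $0>v(c_1)\geq\cdots\geq v(c_m)$. The hypothesis is preserved when $u$ is replaced by a multiple in $D\setminus P$. So we may assume that $D$ contains $ub$ for all $b\in T\cap D_P$, contains $u/c_j$ for all $j$, and contains $uc_j/c_i$ for all $j<i$. Put
$$g=Y\prod_{j=1}^m\Big(1-\frac{Y}{c_j}\Big)^{n_j},\qquad n_j=Nm_j,\qquad m_j=(N+1)^{j-1}.$$
Then $m_j=1+n_1+\cdots+n_{j-1}$, and $g$ is a product of $e=(N+1)^m$ linear factors. Clearly $g\in D_P[Y]$ reduces to $Y$. We claim that $f=u^{2e}g$ lies in $H(\cZ)$.

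Fix $w\in\cZ$, and put $\eta=w(u)\geq0$ and $\delta=-w(Y)$. We must show that $w(g)\geq-2e\eta$. If $\delta\leq\eta$, then every linear factor has value at least $-2\eta$, and we are done.

Assume $\delta>\eta$. Now every linear factor has value at least $-\delta-\eta$. By \eqref{eq: coordinate}, some $b\in T$ satisfies
$$N\big(w(Y-b)-w(Y)\big)\geq\delta-\eta>0.$$
Hence $w(b)=w(Y)<-\eta$. So $b\notin D_P$, say $b=c_j$, and $Nw(1-Y/c_j)\geq\delta-\eta$. For $i>j$ we have $w(Y/c_i)=w(c_j/c_i)\geq-\eta$, and so $w(1-Y/c_i)\geq-\eta$. We add the contributions of the first $m_j$ factors, of the next $n_j=Nm_j$ factors, and of the rest:
$$w(g)\geq-m_j(\delta+\eta)+m_j(\delta-\eta)-\eta\sum_{i>j}n_i\geq-2e\eta.\qedhere$$
\end{proof}

\begin{Thm}\label{thm: families}
For a polynomial family $\cZ$, the following are equivalent.
\begin{enumerate}[(i)]
\item $R(\cZ)$ is \Pruf{}.
\item $R(\cZ)$ is contained in no disc ring.
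\item $\cZ$ is refinable.
\item Every ultralimit of $\cZ$ is pointlike.
\end{enumerate}
\end{Thm}
\begin{proof}
(i) $\Rightarrow$ (ii) This is Lemma \ref{lem: disc}.

(ii) $\Rightarrow$ (iii) Apply Proposition \ref{prop: necessary}, noting that $R(\cZ)\subseteq R(\{w\})$ for every ultralimit $w$.

(iii) $\Rightarrow$ (i) By Lemma \ref{lem: descent} we may assume that $K=\oK$. Suppose that $R(\cZ)$ is not \Pruf{}, and take $P$ and $Y=(X-a)/r$ from Lemma \ref{lem: Gauss}. Choose a nonzero $d\in D\cap rD$, and take $T$ and $N$ for the pair $(a,d)$. As $w(d)\geq w(r)$ for all $w\in\cZ$, inequality \eqref{eq: family} implies
$$Nw\Big(Y-\frac{b-a}{r}\Big)\geq(N-1)w(Y).$$
So Proposition \ref{prop: polynomial} applies with $u=1$. It gives an element of $H(\cZ)\cap K[X]=R(\cZ)$ with nonconstant residue, which contradicts the choice of $P$ and $Y$.

(iii) $\Rightarrow$ (iv) The sets $T$ are finite, so the same $T$ and $N$ serve for every ultralimit. Apply Proposition \ref{prop: pointlike}.

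(iv) $\Rightarrow$ (iii) If $\cZ$ is not refinable, then by Proposition \ref{prop: necessary} some ultralimit $w$ has $R(\{w\})$ inside a disc ring. By the implications already proved, $\{w\}$ is not refinable, and so $w$ is not pointlike.
\end{proof}

\subsection{The proofs of Theorems \ref{thm: main} and \ref{thm: all}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Evaluation at a point of $S$ maps $\Int(S,D)$ onto $D$ in case (1). In case (2), it maps $\Int_K(S,\oD)$ onto a domain that is integral over the integrally closed domain $D$. In both cases, if the ring in question is \Pruf{}, then so is $D$. We may therefore assume that $D$ is \Pruf{}. Then both rings equal $R(\cZ_S)$, and the result follows from Remark \ref{rem: subsets} and Theorem \ref{thm: families}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: all}]
(1) Apply Theorem \ref{thm: families} to the family of all extensions of members of $Z$. The restrictions of its ultralimits to $K(X)$ make up the patch closure of $Z$.

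(2) If $R$ is \Pruf{}, then $\Zar(R)$ has the stated properties by (1), and $R$ is the intersection of its members. Conversely, let $Z$ have these properties and let $R=\bigcap_{W\in Z}W$. Then $R\subseteq K[X]$, and $R$ is \Pruf{} by (1). It remains to show that $R_M\in Z$ for each nonzero prime $M$ of $R$. Let $I\subseteq M$ be a nonzero finitely generated ideal. Since $I$ is invertible and proper, $I^{-1}\not\subseteq R$. So some $W_I\in Z$ does not contain $I^{-1}$, and then the center of $W_I$ contains $I$. Take an ultralimit $W\in Z$ of the $W_I$ as $I$ increases. Its center $M'$ contains $M$. Hence $R_M$ is an overring of $R_{M'}=W$, and $R_M\in Z$.

(3) This follows from Theorem \ref{thm: families} and Remark \ref{rem: monotone}.
\end{proof}

\subsection{Special cases}

\begin{Cor}
Let $S$ be a nonempty subset of $\oD$.
\begin{enumerate}[(1)]
\item If $D$ has no prime of height one, then $\Int_K(S,\oD)$ is \Pruf{} if and only if $S$ is uniformly precompact.
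\item If each nonzero element of $D$ lies in only finitely many maximal ideals, then $\Int_K(S,\oD)$ is \Pruf{} if and only if $\Int_K(S,\overline{D_P})$ is \Pruf{} for every maximal ideal $P$.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) Sufficiency is clear from Theorem \ref{thm: main}. Suppose that $S$ is not uniformly precompact. Then there is $d$ for which no finite $T$ works with $N=1$, and letting $T$ increase we obtain an ultralimit of $\cZ_S$ that violates condition (a) of Definition \ref{def: pointlike}. It also violates (b), because no valuation overring of $D$ has rank one. Apply Theorem \ref{thm: families}.

(2) Necessity is clear, since $\Int_K(S,\overline{D_P})$ is an overring. Conversely, given $a$ and $d$, choose a nonzero $c\in D$ with $ca\in\oD$. If $cd\notin\mfm$, then $b=a$ satisfies \eqref{eq: refinable}. The remaining $\mfm$ lie over finitely many $P$, and we combine the corresponding $T$ and $N$ by Remark \ref{rem: monotone}.
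\end{proof}

We next show how the double-boundedness condition arises. We need the following observation. Let $O'$ be a valuation domain of a field extension of degree at most $n$, lying over the valuation domain $O$, and let $d\in O$. Then
\begin{equation}\label{eq: index}
|O'/dO'|\leq|O/dO|^n,
\end{equation}
because every finitely generated $O$-submodule of $O'$ is free of rank at most $n$.

\begin{Prop}\label{prop: bounded}
Let $S\subseteq\oD$. Suppose that, for each nonzero $d\in D$, the rings $O/dO$ have bounded finite cardinality as $O$ runs over the domains $\oD_\mfm\cap K(s)$, with $\mfm$ maximal and $s\in S$. Then $S$ is refinable.
\end{Prop}
\begin{proof}
Fix $a$ and $d$. By \eqref{eq: index}, there is an integer $M$ with $|O/dO|\leq M$ for all the domains $O=\oD_\mfm\cap K(s,a)$. Let $N=M^3+1$ and
$$T=\{0,a\}\cup\{a+\beta\mid\beta^m=d^l\text{ for some }1\leq m\leq M^2,\ 0\leq l\leq M^2\}.$$
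Fix $s$ and $\mfm$, let $v$ be the valuation of $\oD_\mfm$, and put $x=s-a$. If $v(x)\geq v(d)$, take $b=a$. If $v(x)<0=v(d)$, take $b=0$.

In the remaining cases $v(d)>0$. So the residue field of $O$ has $q\leq M$ elements, its value group has a least positive element $\pi$, and $v(d)=e\pi$ with $e\leq M$. If $v(x)<0$, then $(N-1)v(x)+v(d)\leq0$, and we take $b=0$. Otherwise $v(x)=j\pi$ with $0\leq j<e$. Put $m=e(q-1)$ and $l=j(q-1)$. Then $x^m/d^l$ is the $(q-1)$-th power of a unit of $O$, so $v(x^m-d^l)\geq mv(x)+\pi$. Factoring, we find $\beta$ with $\beta^m=d^l$ and $m(v(x-\beta)-v(x))\geq\pi$. Since $N\geq em$, we get $N(v(x-\beta)-v(x))\geq v(d)$. So $b=a+\beta$ satisfies \eqref{eq: refinable}.
\end{proof}

The equivalence of (i) and (iii) below is Loper's theorem, and the last sentence is proved by a different method in \cite[Section 4]{PW}.

\begin{Cor}\label{cor: Loper}
The following are equivalent.
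\begin{enumerate}[(i)]
\item $\Int(D)$ is \Pruf{}.
\item For each nonzero $d\in D$, the cardinality of $D_P/dD_P$ is finite and bounded as $P$ runs over the maximal ideals.
\item $D$ is an ADDB-domain.
\end{enumerate}
In this case $\Int_K(S,\oD)$ is \Pruf{} for every nonempty $S\subseteq\oD$ of bounded degree over $K$.
\end{Cor}
\begin{proof}
(i) $\Rightarrow$ (ii) Take $T$ for $S=D$ and the pair $(0,d)$. Let $v$ be the valuation of $\oD_\mfm$, where $\mfm$ lies over a maximal ideal $P$ containing $d$. Each $s\in D$ with $v(s)<v(d)$ has $v(s-b)>v(s)$ for some $b\in T$. So $D_P$ has at most $|T|$ values below $v(d)$, and at most $|T|$ nonzero residues. Hence $|D_P/dD_P|\leq(|T|+1)^{|T|}$.

(ii) $\Rightarrow$ (i) This and the last sentence follow from Proposition \ref{prop: bounded} and \eqref{eq: index}.

(ii) $\Leftrightarrow$ (iii) Under (ii), each $D_P$ is a DVR with finite residue field, and double-boundedness is (ii) for the prime elements of $D_0$. Conversely, every nonzero prime of an ADDB-domain meets $D_0\setminus\{0\}$. So every nonzero $d$ divides a product of prime elements of $D_0$, and (ii) follows.
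\end{proof}

\section{Subsets of algebras}\label{sec: algebras}

\begin{proof}[Proof of Theorem \ref{thm: algebras}]
Put $R_0=\Int_K(S,A)$ and $R=\Int_K(\Omega_S,\oD)$. For $x\in A$ and $f\in K[X]$, the roots of the minimal polynomial of $f(x)$ are the images under $f$ of those of $x$. So $R$ consists of the $f$ such that $f(x)$ is integral over $D$ for all $x\in S$, and $D[X]\subseteq R_0\subseteq R$. By Theorem \ref{thm: main}, $R$ is \Pruf{} if and only if $D$ is \Pruf{} and $\Omega_S$ is refinable.

(1) The ring $A\cap K[x]$ is integrally closed in $K[x]$ exactly when $A$ contains all elements of $K[x]$ that are integral over $D$. If this holds for all $x\in S$, then $R_0=R$, which proves sufficiency.

Conversely, let $R_0$ be \Pruf{}. Then so are its overrings $R$ and $\Int_K(\{x\},A)$, for $x\in S$. We now argue as in \cite[Proposition 2.6]{PW}. If $g(f(x))=0$ with $g\in D[X]$ monic, then $g\circ f\in\Int_K(\{x\},A)$. So $f$ is integral over this ring and belongs to it. Thus $f(x)\in A$.

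(2) The integral closure $R_1$ of $R_0$ lies in $R$, which gives necessity. Suppose that $R$ is \Pruf{} and $R_1$ is not. By Theorem \ref{thm: families}, $R_1$ lies in a disc ring $V[Y]$, where $Y=(X-a)/d$. Since $X\in V[Y]$, we have $a\in V$. Replace $V$ by its localization at the radical of $dV$, and let $v$ be its valuation. Now every positive value has a multiple that exceeds $v(d)$.

By Lemma \ref{lem: disc}, there is $h\in R$ with $v_Y(h)=-\varepsilon<0$. Let $k=\deg h$. As $d^kY^i\in V[X]$ for $i\leq k$, the coefficients of $h$ have value at least $-\varepsilon-kv(d)$. Since $V\cap K$ is a localization of $D$, there is a nonzero $c\in D$ with $ch\in D[X]$ and $v(c)\leq\varepsilon+kv(d)$. Hence $v(c)\leq M\varepsilon$ for some integer $M$.

Let $n$ bound the degrees of the elements of $S$. For $x\in S$, the minimal polynomial of $h(x)$ lies in $D[X]$ and has degree at most $n$. So, for every $m\geq1$,
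$$h(x)^m\in\sum_{i<n}D\,h(x)^i\subseteq c^{1-n}A.$$
Thus $c^{n-1}h^m\in R_0\subseteq V[Y]$ for all $m$. But $v_Y(c^{n-1}h^m)\leq((n-1)M-m)\varepsilon$, which is negative for large $m$. This contradiction completes the proof.
\end{proof}

\begin{Rem}
Let $D$ be an ADDB-domain and let $A$ be finitely generated as a $D$-module. By Corollary \ref{cor: Loper}, $\Omega_S$ is refinable for every nonempty $S\subseteq A$. So $\Int_K(S,A)$ is \Pruf{} if and only if it is integrally closed. The case $S=A$ is \cite[Conjecture 1.8]{PW}.
\end{Rem}

\section{Rational functions}\label{sec: rational}

In a ring of polynomials, the only available pole is $\infty$. For rational functions we must first find a suitable pole, and this is the purpose of the M\"obius transformation in Theorem \ref{thm: rational}.

\begin{proof}[Proof of Theorem \ref{thm: rational}]
We have $\cZ=\cZ^G$, so by Lemma \ref{lem: descent} we may assume that $K=\oK$. Put $H=H(\cZ)$.

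(ii) $\Rightarrow$ (i) If (i) fails, Lemma \ref{lem: Gauss} gives a prime $P$ and a coordinate $Y_0$ for which all elements of $H$ have constant residue. Apply (ii) to $Y_0$ and a maximal ideal containing $P$. The new coordinate $Y$ has the same Gauss valuation over $D_P$ as $Y_0$, and $u\notin P$. Proposition \ref{prop: polynomial} then gives an element of $H$ with nonconstant residue, a contradiction.

(i) $\Rightarrow$ (ii) Fix $\mfm$ and $Y_0$. Let $V=D_\mfm$, with valuation $v$, and let $\omega=v_{Y_0}$. A nonzero $\phi\in K(X)$ can be scaled by a constant so that $\omega(\phi)=0$. We call the resulting residue in $k(y)$ the leading term of $\phi$; it is defined up to a constant.

\textit{Step 1: a function.} The fractional ideal $(1,Y_0)$ of $H$ is invertible. So $\alpha+\beta Y_0=1$ for some $\alpha,\beta$ such that $\alpha$, $\alpha Y_0$, $\beta$ and $\beta Y_0$ lie in $H$. One of $\alpha,\beta$, call it $\phi$, has $\omega(\phi)\leq0$. The leading terms of $\phi$ and $\phi Y_0$ differ by a factor $y$. So one of these two functions, call it $\psi$, satisfies $\psi\in H$ and $\omega(\psi)\leq0$ and has nonconstant leading term.

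\textit{Step 2: a pole.} Move $Y_0$ by $\GL_2(V)$ so that the leading term of $\psi$ has a pole at $y=0$. Regard $\psi$ as a function of $Y_0$, and call a set \textit{heavy} if it contains more poles than zeros of $\psi$, counted with multiplicity. Factoring $\psi$ shows that $\mfm V$ is heavy. Let $E_0$ be the set of zeros and poles in $\mfm V$. If $E_i$ is heavy and has more than one element, let $\gamma_i$ be the least value of a difference of two of its elements. The relation $v(x-x')>\gamma_i$ splits $E_i$ into at least two classes; let $E_{i+1}$ be a heavy one. The process ends at a single pole $p$. For each $\gamma\geq0$, the zeros and poles in $\{x\mid v(x-p)>\gamma\}$ form one of the sets $E_i$. So each of these discs is heavy.

Put $Y=1/(Y_0-p)$, and from now on regard $\psi$ as a function of $Y$. For $x\in K\cup\{\infty\}$, define
$$\ell_x=\begin{cases}Y-x&\text{if }x\in V,\\ 1-Y/x&\text{if }x\notin V,\end{cases}\qquad\rho(x)=\max\{0,-v(x)\},$$
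with $\ell_\infty=1$ and $\rho(\infty)=\infty$. List the zeros $z_1,\ldots,z_n$ and the poles $p_1=\infty,p_2,\ldots,p_n$ of $\psi$, with multiplicity, so that $\rho$ is nonincreasing on each list. Then
$$\psi=\lambda\prod_{i=1}^n\frac{\ell_{z_i}}{\ell_{p_i}},\qquad\text{where }\lambda\in K\text{ and }v(\lambda)=\omega(\psi)\leq0.$$
The set $\{x\mid\rho(x)>\gamma\}$ is heavy for every $\gamma\geq0$. Taking $\gamma=0$, and $\gamma=\rho(p_{i+1})$ when this is finite, we obtain
\begin{equation}\label{eq: interlace}
z_n\in V,\qquad\rho(z_i)\leq\rho(p_{i+1})\quad\text{for }1\leq i<n.
\end{equation}

\textit{Step 3: the inequality.} We claim that (ii) holds with $T=\{0,z_1,\ldots,z_n\}$, $N=n$ and some $u$. Suppose not. For each $u\in D\setminus\mfm$, choose $w_u\in\cZ$ that violates \eqref{eq: coordinate} for all $b\in T$. Let $w^*$ be an ultralimit of the $w_u$, for an ultrafilter that contains the set of multiples of each element of $D\setminus\mfm$. Then $w^*$ violates \eqref{eq: coordinate} for all $b\in T$ and all $u$. Let $w$ be its coarsening by the convex subgroup generated by $w^*(D\setminus\mfm)$. Then $w$ is nonnegative on $V$ and on $H$, and
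\begin{equation}\label{eq: violated}
nw(Y-b)<(n-1)w(Y)\qquad\text{for all }b\in T.
\end{equation}
The case $b=0$ shows that $\delta=-w(Y)$ is positive. Put $g(x)=\delta$ for $x\in V$, $g(x)=\max\{0,\delta+w(x)\}$ for $x\in K\setminus V$, and $g(\infty)=0$. Since $w$ restricts to a coarsening of $v$, the quantity $g(x)$ is a nonincreasing function of $\rho(x)$.

We have $w(\ell_x)\geq-g(x)$ for all $x$, with equality unless $w(x)=w(Y)$. If $w(z_i)=w(Y)$, then $g(z_i)=0$, and \eqref{eq: violated} gives $nw(\ell_{z_i})<\delta$. So in all cases $n(w(\ell_{z_i})+g(z_i))<\delta$. Summing over $i$, we get
$$w(\psi)<w(\lambda)+\delta-\sum_{i=1}^ng(z_i)+\sum_{i=1}^ng(p_i).$$
Here $w(\lambda)\leq0$ and $g(p_1)=0$, while \eqref{eq: interlace} gives $g(z_n)=\delta$ and $g(p_{i+1})\leq g(z_i)$. Hence $w(\psi)<0$, which contradicts $\psi\in H$.
\end{proof}

\section{An almost Dedekind example}\label{sec: example}

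Precompactness and double-boundedness both bound the number of residue classes met by a set, so they depend only on the ideals $(s-s')D$ for $s,s'\in S$. We show that no condition of this kind can characterize the \Pruf{} property, even over almost Dedekind domains.

\begin{Not}
Let $K=\Q(t,y_1,y_2,\ldots)$. Choose $\eta_1,\eta_2,\ldots\in\Q[[t]]$, algebraically independent over $\Q(t)$, such that $\eta_j$ has order $j$. For $i\geq0$, let $\iota_i\colon K\to\Q((t))$ be the $\Q(t)$-embedding with $\iota_i(y_j)=\eta_j$ for $j\neq i$, and with $\iota_i(y_i)=1+\eta_i$ if $i\geq1$. Let $v_i$ be the induced $t$-adic valuation of $K$, with valuation ring $V_i$, and put $D=\bigcap_{i\geq0}V_i$.
\end{Not}

\begin{Lem}
$D$ is an almost Dedekind domain, and $D[1/t]=K$.
\end{Lem}
\begin{proof}
For each $x\in K$ we have $\iota_i(x)=\iota_0(x)$ for almost all $i$. So $D[1/t]=K$. Each $V_i$ has residue field $\Q$, so $D$ contains $x^j/(1+x^2)$ for $j=0,1,2$. Hence the square of the fractional ideal $(1,x)$ is principal, and $D$ is \Pruf{}. Every nonzero prime $P$ contains $t$. The ring $D/tD$ embeds in the ring of eventually constant rational sequences, so it is reduced and integral over $\Q$. Therefore $D_P/tD_P$ is a field, and $D_P$ is a DVR.
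\end{proof}

\begin{Thm}
Let $S_1=\{y_j\mid j\geq1\}$ and $S_2=\{jy_j\mid j\geq1\}$.
\begin{enumerate}[(1)]
\item $(y_j-y_k)D=(jy_j-ky_k)D$ for all $j$ and $k$.
\item $\Int(S_1,D)$ is \Pruf{}, and $\Int(S_2,D_P)$ is \Pruf{} for every maximal ideal $P$.
\item $\Int(S_2,D)$ is not \Pruf{}.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) For $j\neq k$, both generators have $v_i$-value $0$ if $i\in\{j,k\}$, and $\min\{j,k\}$ otherwise.

(2) We have $y_j(y_j-1)\in t^jD$. So, at each maximal ideal, $y_j$ is congruent to $0$ or $1$ modulo $t^j$. Thus $T=\{0,1,y_1,\ldots,y_k\}$ and $N=1$ serve for $S_1$ and $d=t^k$. Every nonzero element of $D$ divides a power of $t$, so $S_1$ is uniformly precompact. By (1), $S_2$ is precompact in each $D_P$. Apply Theorem \ref{thm: main}.

(3) Suppose that $T$ and $N$ serve for $S_2$ and the pair $(0,t)$. Choose a nonzero $g\in K[X]$ that vanishes on $T$, scaled so that the least $v_0$-value of its coefficients is $0$. For almost all $j$, the polynomial $g$ lies in $V_j[X]$ and has the same nonzero reduction $\overline g\in\Q[X]$. For such a $j$, let $\mfm$ be a maximal ideal of $\oD$ over the center of $v_j$. The element $s=jy_j$ is congruent to $j$ modulo $\mfm$, and by \eqref{eq: refinable} so is some $b\in T$. Hence $\overline g(j)=0$ for almost all $j$, which is impossible. So $S_2$ is not refinable, and Theorem \ref{thm: main} applies.
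\end{proof}

\end{document}
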